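\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\newcommand}
\nc{\Alg}{\mathtt{Alg}}
\nc{\dgar}{\mathtt{dgart}^{\leq 0}(k)}
\nc{\Def}{\mathrm{Def}}
\nc{\Der}{\operatorname{Der}}
\nc{\End}{\operatorname{End}}
\nc{\Ext}{\operatorname{Ext}}
\nc{\Hom}{\operatorname{Hom}}
\nc{\Ind}{\operatorname{Ind}}
\nc{\Lift}{\operatorname{Lift}}
\nc{\MC}{\operatorname{MC}}
\nc{\Tens}{\operatorname{Tens}}
\nc{\Tor}{\operatorname{Tor}}
\nc{\Sym}{\operatorname{Sym}}
\nc{\gr}{\operatorname{gr}}
\nc{\id}{\operatorname{id}}
\nc{\holim}{\operatorname{holim}}
\nc{\nil}{\mathrm{nil}}
\nc{\fl}{\mathrm{fl}}
\nc{\hot}{\mathbin{\widehat{\otimes}}}
\nc{\ol}{\overline}
\nc{\CC}{\mathcal C}\nc{\CD}{\mathcal D}\nc{\CE}{\mathcal E}
\nc{\CF}{\mathcal F}\nc{\CG}{\mathcal G}\nc{\CH}{\mathcal H}
\nc{\CL}{\mathcal L}\nc{\CN}{\mathcal N}\nc{\CO}{\mathcal O}
\nc{\CW}{\mathcal W}
\nc{\ff}{\mathfrak f}\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}
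\nc{\fk}{\mathfrak k}\nc{\fm}{\mathfrak m}\nc{\fn}{\mathfrak n}
\nc{\fS}{\mathfrak S}\nc{\sQ}{\mathsf Q}
\newenvironment{thm}{{\bf Theorem.\ }\em}{\par\medskip}
\newenvironment{prop}{{\bf Proposition.\ }\em}{\par\medskip}
\newenvironment{lem}{{\bf Lemma.\ }\em}{\par\medskip}
\newenvironment{cor}{{\bf Corollary.\ }\em}{\par\medskip}
\newenvironment{defn}{{\bf Definition.\ }}{\par\medskip}

\begin{document}

\title[Deformations and nilpotence]
{A nilpotence criterion for deformations of sheaves of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Formal deformations of a sheaf of dg operad algebras in characteristic zero
are described with no restriction on the site, the operad or the algebra.
They correspond to those Maurer--Cartan elements of the tangent Lie algebra
whose Kodaira--Spencer classes act locally nilpotently on the cohomology
sheaves. This replaces the assumptions of Hinich's theorem with a necessary
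and sufficient condition. The condition is automatic over a complete local
base precisely when the base is regular. Examples show that it cannot be
tested on bases of bounded nilpotence order.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}
Let $k$ be a field of characteristic zero, $X$ a site, $\CO$ an operad in
complexes of sheaves of $k$-vector spaces on $X$, and $A$ a sheaf of
$\CO$-algebras. Hinich~\cite{dsa} attached to $A$ a deformation functor
$\Def_A$ on artinian dg algebras, and a tangent dg Lie algebra $T_A$ built
from the derivations of a resolution $P$ of $A$. His main theorem,
\cite[3.5.5]{dsa}, says that $T_A$ governs $\Def_A$ under four assumptions:
\begin{itemize}
\item the topos of sheaves on $X$ has enough points;
\item $X$ has a finite dimensional hypercover;
\item $\CO$ is non-positively graded;
\item $H^i(V,A)=0$ for all objects $V\in X$ and all $i>0$.
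\end{itemize}
We determine $\Def_A$ when all four are dropped.

A Maurer--Cartan element over a base $(R,\fm)$ perturbs the differential of
$R\otimes P$, and one has to decide whether the result is a deformation of
$A$. Two cases show what is involved. In both, $X$ is a point, $\CO$ is
trivial, $A=\bigoplus_{i\in\mathbb Z}k[-i]$ has zero differential, and $s$ is
an automorphism of $A$ of degree one.

\subsubsection{$R=k[t]/(t^2)$}\label{ex1}
The complex $(R\otimes A,\,ts)$ is acyclic, so it is not a deformation of
$A$. This counterexample is due to Hinich \cite[2.2]{dha}.

\subsubsection{$R=k[t]/(t^3)$}\label{ex2}
The complex $(R\otimes A,\,t^2s)$ involves the same invertible operator. We
will see that it is nevertheless a deformation of $A$. Thus the coefficients
of the perturbation do not decide the question.

\subsection{Kodaira--Spencer algebra}\label{KS}
The Maurer--Cartan elements $z$ of $\fm\otimes T_A$ are the same as the maps
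of dg Lie algebras $\fg_R\to T_A$, where $\fg_R$ is the Koszul dual of $R$.
The cohomology $\pi(R)=H(\fg_R)$ is the homotopy Lie algebra of $R$. It lives
in positive degrees. We call
$$\fk(z)=\operatorname{Im}\bigl(\pi(R)\to H^{>0}(T_A)\bigr)$$
the {\em Kodaira--Spencer algebra} of $z$. It acts on the graded sheaf
$\CH(A)$ of cohomology of $A$.

An action of a graded Lie algebra $\fk$ on a graded sheaf $\CH$ is
{\em locally nilpotent} if $\CH$ is the union, as a sheaf, of the subsheaves
killed by all products of $n$ elements of $\fk$, $n=1,2,\ldots$. More
generally, it is {\em hypercentral} if $\CH$ has a transfinite filtration
$\{\CH_\alpha\}$ with $\fk\CH_{\alpha+1}\subseteq\CH_\alpha$.

In~\ref{ex1} the algebra $\fk(z)$ contains $s$. In~\ref{ex2} the algebra
$\fg_R$ has generators $x,y$ dual to $t,t^2$, and $\pi(R)$ is spanned by $x$
and $[x,y]$. Since $x$ is sent to zero, $\fk(z)=0$.

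\subsection{Main result}
The following is proven in~\ref{main}.

\subsubsection{}
\begin{thm}
Let $X$, $\CO$ and $A$ be arbitrary.

1. The functor $\Def_A$ is equivalent to the full subgroupoid of the
simplicial Deligne groupoid of $T_A$ on those $z$ for which $\fk(z)$ acts on
$\CH(A)$ locally nilpotently. It is equivalent to require that this action be
hypercentral.

2. The functor $\Def_A$ is governed by a dg Lie algebra if and only if all
Maurer--Cartan elements, over all bases, satisfy this condition. It is then
governed by $T_A$.
\end{thm}

The central step is Theorem~\ref{nilpotence}. It says that the cohomology
sheaves of a presheaf of dg $\fg_R$-modules, as modules over $\pi(R)$, decide
whether it comes from a deformation over $R$. No higher operations on
the cohomology of the module have to be examined.

\subsection{Applications}
If $H^{>0}(T_A)$ acts on $\CH(A)$ hypercentrally, then $T_A$ governs
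$\Def_A$, see~\ref{tests}. This includes all algebras whose cohomology sheaves
are locally bounded above, and hence the structure sheaf of every $k$-scheme.
It also includes unbounded algebras for which the conclusion is true globally
and false on every nonempty affine open set, see~\ref{line}. Such cases are
out of reach of the descent argument of~\cite{dsa}.

Over $k[[t_1,\ldots,t_r]]$ no condition is needed: $T_A$ describes the formal
deformations of every algebra on every site. No other complete noetherian
local base has this property, see~\ref{regular}.

\subsection{Sharpness}
One would like to check the condition of part 2 on the bases with $\fm^2=0$
only. This amounts to asking that finitely generated subalgebras of
$H^{>0}(T_A)$ act locally nilpotently. The test is sufficient if $T_A$ is
formal, if $H^{>0}(T_A)$ is finitely generated, or if $H(T_A)$ is bounded
above, see~\ref{tests}.

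In general no test of bounded order is sufficient. For each $n$ we construct
in~\ref{order} an algebra whose deformations are described by $T_A$ over all
bases with $\fm^{n+1}=0$, although no dg Lie algebra governs $\Def_A$. The
construction also shows that the Lie algebra $H(T_A)$ and its action on
$\CH(A)$ do not by themselves determine whether $T_A$ governs $\Def_A$.

\subsection{Structure of the sections}
Section~\ref{sect:models} deals with resolutions and derivations on an
arbitrary site. Section~\ref{sect:nil} contains the nilpotence theorem and
does not involve operads. The main theorem is proven in
Section~\ref{sect:def}, and Section~\ref{sect:ex} is devoted to examples.

\subsection{Notation}\label{notation}
Differentials have degree $+1$. A graded vector space $W$ is of {\em finite
type} if all $W^i$ are finite dimensional, and $W^*$ is its graded dual. A
{\em transfinite filtration} is an increasing filtration indexed by ordinals
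which starts at zero, is continuous at limit ordinals and is exhaustive.

Sites are small. For a complex of presheaves $M$ we write $M^a$ for the
sheafification and $\CH(M)=H(M)^a$. (In~\cite{dsa} this symbol denotes the
hypercohomology presheaves.) A {\em weak equivalence} is a map inducing an
isomorphism on $\CH$. Nerves $\CN$ of large categories are taken in a larger
universe. Pseudofunctors given by base change are tacitly replaced with
equivalent strict functors.

The objects of $\dgar$ are the finite dimensional commutative dg algebras
$R=k\oplus\fm$ in degrees $\leq0$, with $\fm$ a nilpotent dg ideal. For a dg
Lie algebra $\fh$ put
$$\Sigma_\fh(R)_n=\MC(\Omega(\Delta^n)\otimes\fm\otimes\fh),$$
where $\Omega$ stands for polynomial differential forms. This simplicial set
is naturally equivalent to the nerve of the simplicial Deligne groupoid
\cite[3.2.1]{dha}, and we use it in place of the latter. The functor
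$\Sigma_\fh$ carries surjections to Kan fibrations. The fibration is acyclic
if the kernel is acyclic and is killed by the maximal ideal,
see~\cite{ddg,get}.

We denote by $\CL$ and $\CC$ Quillen's adjoint functors between connected
cocommutative dg coalgebras and dg Lie algebras, and put $\fg_R=\CL(R^*)$.
This is a cofibrant dg Lie algebra, free on $\fm^*[-1]$ as a graded Lie
algebra. We use the following facts, see \cite[App.~B]{rht} and
\cite[2.2.5, 3.3.2]{uc}. One has $\Hom(\fg_R,\fh)=\MC(\fm\otimes\fh)$. The
counit $\CL\CC(\fh)\to\fh$ is a quasi-isomorphism. The functor $\CL$ preserves
quasi-isomorphisms of non-negatively graded coalgebras. Finally,
$H(U\fh)=U(H(\fh))$.

\subsection{Relation to other works}
The deformation functor, the tangent Lie algebra and the use of presheaves
are taken from~\cite{dha,dsa}. Manetti and Meazzini~\cite{mm} gave another
treatment of separated noetherian schemes of finite dimension.

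Lurie \cite[\S\S5.1, 5.2]{dagx} showed that the deformations of an object of a
linear $\infty$-category form a union of components of a formal moduli
problem. They fill it if the object is bounded above for a left complete
$t$-structure. Nuiten~\cite{nui} embedded quasi-coherent sheaves on a formal
moduli problem into representations of its Lie algebroid. He proved that this
is an equivalence on connective objects and applied it to connective algebras.
The existence of an embedding of $\Def_A$ into the Deligne groupoid, the
formal argument in~\ref{pf3}, and the bounded case follow the pattern of these
works. What is new here, to our knowledge, is the cohomological description
of the image without boundedness, together with its consequences.

For complete intersections, Theorem~\ref{nilpotence} is akin to Avramov's
detection of finite projective dimension by cohomology operators~\cite{vpd}.
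That $k[[t]]$ is a better base than its artinian quotients was observed for
deformations of categories in~\cite{lvdb,bkp}. The construction
in~\ref{order} uses a Lie analog of the examples of Stallings and
Bieri~\cite{sta,bie} and Kelly's ghost argument~\cite{kel}. It rests on the
failure of finite generation of Ext algebras, discovered by Roos~\cite{roos}.

\section{Presheaves of operad algebras}\label{sect:models}

\subsection{Model structure}

\subsubsection{}\label{complexes}
On any site, complexes of presheaves form a cofibrantly generated model
category with the weak equivalences defined above, see \cite[1.3.1]{dsa}
and~\cite{cg}. The generating cofibrations adjoin a section over an object of
$X$ so as to kill a cycle. The acyclic fibrations are the sectionwise
surjective quasi-isomorphisms. The fibrations are the sectionwise surjections
whose kernel satisfies descent for all hypercovers. In particular, shifts of
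fibrant complexes are fibrant.

The next statement is proven in \cite[2.2.1]{dsa} using points. In
characteristic zero they can be avoided.

\subsubsection{}\label{model}
\begin{prop}
For any operad $\CO$ in complexes of presheaves, the presheaves of
$\CO$-algebras form a cofibrantly generated model category whose weak
equivalences and fibrations are those of the underlying complexes.
\end{prop}
\begin{proof}
The category of algebras is locally presentable, and weak equivalences are
stable under filtered colimits. So it suffices to show that $B\to B'$ is a
weak equivalence if it is a pushout of the map of free algebras induced by an
acyclic cofibration $M\to M'$.

As a graded presheaf, $M'=M\oplus C$ with $C=M'/M$. Hence, forgetting the
differential,
$$B'=\bigoplus_{n\geq0}\CO_B(n)\otimes_{\fS_n}C^{\otimes n},$$
where $\CO_B$ is the enveloping operad and $\CO_B(0)=B$. The differential
preserves the increasing filtration by $n$. The $n$-th factor has cohomology
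presheaf $H(\CO_B(n))\otimes_{\fS_n}H(C)^{\otimes n}$, whose sheafification
vanishes for $n>0$.
\end{proof}

\subsubsection{}\label{resolutions}
From now on $\CO$ is the operad of the Introduction, and $\Alg(R)$ is the model
category of presheaves of $R\otimes\CO$-algebras. Base change in $R$ is a left
Quillen functor. We put $\ol B=k\otimes_RB$.

Let $\sQ$ be a functorial cofibrant resolution. The category of all cofibrant
resolutions $B\to M$ of an object $M$ has a contractible nerve, as the natural
maps $B\leftarrow\sQ B\to\sQ M$ show. The dual statement holds for fibrant
resolutions.

\subsubsection{}\label{cofibrant}
\begin{lem}{\em (cf.~\cite[3.3.2]{dsa}.)}
Let $B\in\Alg(R)$ be cofibrant.

1. As a graded algebra, $B$ has the lifting property with respect to
sectionwise surjections.

2. The functor $Y\mapsto Y\otimes_RB$ on dg $R$-modules is exact and carries
quasi-isomorphisms to sectionwise quasi-isomorphisms.
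\end{lem}
\begin{proof}
Both properties pass to retracts. So assume that $B$ is freely generated, as a
graded algebra, by a well-ordered family of sections $x_j$, with $dx_j$ lying
in the subalgebra generated by the preceding ones. Then 1 is clear.

Order the multidegrees of monomials by comparing them at the largest index
where they differ. This is a well-ordering. It defines a transfinite
filtration of $B$ by dg $R$-submodules, split as a filtration of graded
$R$-modules. Its factors have the form $R\otimes M$ with $M$ a complex of
presheaves. This implies 2.
\end{proof}

\subsection{Derivations}
For $Q\in\Alg(k)$ and a $Q$-module $M$, let $\Der(Q,M)$ be the complex of
globally defined $\CO$-derivations from $Q$ to $M$. Its cycles of degree $n$
are the sections of the square-zero extension $Q\oplus M[n]\to Q$.

\subsubsection{}\label{der}
\begin{lem}
Let $Q$ be cofibrant.

1. The functor $\Der(Q,-)$ carries sectionwise surjective quasi-isomorphisms
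to surjective quasi-isomorphisms.

2. If $f:Q\to P$ is a weak equivalence and $P$ is fibrant and cofibrant, then
$f^*:\Der(P,P)\to\Der(Q,P)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
1. Surjectivity follows from \ref{cofibrant}(1). Let $M$ be the kernel. A
section $Q\to Q\oplus M[n]$ lifts along the acyclic fibration
$Q\oplus\operatorname{cone}(\id_M)[n-1]\to Q\oplus M[n]$. So every cycle of
$\Der(Q,M)$ is a boundary.

2. By~\ref{complexes}, $P\oplus P[n]$ is fibrant in the model category of
algebras over $P$. It has the path object
$P\oplus(C^*(\Delta^1)\otimes P[n])$, where $C^*$ denotes normalized cochains.
Hence $H^n\Der(Q,P)$ is the set of maps from $Q$ to $P\oplus P[n]$ in the
homotopy category of algebras over $P$. The same holds with $P$ in place of
$Q$, and $f$ is invertible in this category.
\end{proof}

\subsubsection{Tangent Lie algebra}\label{tangent}
Choose an acyclic fibration $Q\to A$ with $Q$ cofibrant, and an acyclic
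cofibration $Q\to P$ with $P$ fibrant. Put
$$T_A=\Der(P,P).$$
The graded Lie algebra $H(T_A)$ acts on $\CH(P)=\CH(A)$.

If $P'\to P$ is an acyclic fibration of fibrant cofibrant algebras, then
by~\ref{der} the dg Lie algebra
\begin{equation}\label{eq:zigzag}
\Der(P',P')\times_{\Der(P',P)}\Der(P,P)
\end{equation}
maps quasi-isomorphically to both factors, compatibly with the actions on
cohomology. Any two choices of $P$ receive acyclic fibrations from a third
fibrant cofibrant algebra, so the choice is immaterial.

If $X$ has a final object, our formula is that of \cite[3.5.3]{dsa}. Every
topos is defined by such a site, but we do not need to assume this.

\section{Twisted complexes and nilpotence}\label{sect:nil}

In this section we fix $R\in\dgar$ and put
$$\fg=\fg_R,\qquad U=U\fg,\qquad E=H(U)=U(\pi(R)).$$
Thus $U$ is the tensor algebra on $\fm^*[-1]$. Both $U$ and $E$ are
cocommutative Hopf algebras of finite type. They vanish in negative degrees
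and equal $k$ in degree zero.

\subsection{Admissible modules}

\subsubsection{}
Let $\tau\in\fm\otimes\fg$ be the universal Maurer--Cartan element. A dg
$\fg$-module $M$ defines a dg $R$-module
$$M_\tau=(R\otimes M,\ d+\tau),$$
and $(M\otimes M')_\tau=M_\tau\otimes_RM'_\tau$.

For a complex $Y$ we regard $\Hom_k(U,Y)$ as the coinduced $\fg$-module. A
chain map $\alpha:M\to Y$ corresponds to the $\fg$-linear map
$m\mapsto(u\mapsto\pm\alpha(um))$. In particular, $U^*$ is a $\fg$-module, and
$$K=(U^*)_\tau$$
is the normalized bar resolution of the $R$-module $k$. The augmentation
$K\to k$ is given by $R\to k$ and by evaluation at $1\in U$. The filtration of
$K$ by bar length shows that $K\otimes_R-$ preserves weak equivalences of
presheaves of dg $R$-modules.

\subsubsection{}\label{admissible}
\begin{defn}
A presheaf $M$ of dg $\fg$-modules is {\em admissible} if the canonical map
$$c:K\otimes_RM_\tau\to k\otimes_RM_\tau=M$$
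is a weak equivalence.
\end{defn}

In other words, $M$ is admissible if it is the derived reduction of $M_\tau$.

\subsection{Unitriangular maps}
For a graded vector space $W$ of finite type and a graded sheaf $\CF$ define
$$(W\hot\CF)^n=\prod_iW^i\otimes\CF^{n-i}.$$
We use the same notation for complexes and for presheaves. The functor
$W\hot-$ is left exact on sheaves, and $W\otimes\CF$ is a subsheaf of
$W\hot\CF$. If $W$ is a complex, then $H(W\hot\CF)=H(W)\hot\CF$, since $W$ is
the sum of its cohomology and a contractible complex.

Fix a graded sheaf $\CH$ with a transfinite filtration, and put
$\gr_\alpha\CH=\CH_{\alpha+1}/\CH_\alpha$.

\subsubsection{}
\begin{defn}
A map of graded sheaves $\phi:\CE\to W\hot\CH$ is {\em unitriangular} if $\CE$
has a transfinite filtration, with the same indices, such that
$\phi(\CE_\alpha)\subseteq W\hot\CH_\alpha$ and each induced map
$$\CE_{\alpha+1}/\CE_\alpha\to W\hot\gr_\alpha\CH$$
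is an isomorphism onto $W\otimes\gr_\alpha\CH$.
\end{defn}

For $W=k$ a unitriangular map is an isomorphism.

\subsubsection{}\label{unitriangular}
\begin{lem}
Let $\CE$ be a complex of sheaves, $W$ a complex of finite type, and
$\phi:\CE\to W\hot\CH$ a chain map. If $\phi$ is unitriangular, then so is
$H(\phi):H(\CE)\to H(W)\hot\CH$. Here cohomology is taken in the category of
sheaves.
\end{lem}
\begin{proof}
The maps on the factors are injective. By induction on $\beta\geq\alpha$ this
gives $\CE_\beta\cap\phi^{-1}(W\hot\CH_\alpha)=\CE_\alpha$. Hence
$\CE_\alpha=\phi^{-1}(W\hot\CH_\alpha)$ is a subcomplex, and
$\CE_{\alpha+1}/\CE_\alpha\cong W\otimes\gr_\alpha\CH$ as complexes.

We prove by induction that $H(\CE_\alpha)\to H(W)\hot\CH$ is injective. At a
limit ordinal this follows from the exactness of filtered colimits. Suppose it
holds for $\alpha$. Then $H(\CE_\alpha)\to H(\CE_{\alpha+1})$ is injective, so
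the long exact sequence reduces to
\begin{equation}\label{eq:ses}
0\to H(\CE_\alpha)\to H(\CE_{\alpha+1})\to H(W)\otimes\gr_\alpha\CH\to0.
\end{equation}
This sequence maps to the exact sequence
$$0\to H(W)\hot\CH_\alpha\to H(W)\hot\CH_{\alpha+1}\to
H(W)\hot\gr_\alpha\CH.$$
The two outer maps are injective, hence so is the middle one. This completes
the induction.

Thus the sheaves $H(\CE_\alpha)$ form a transfinite filtration of $H(\CE)$.
By~(\ref{eq:ses}) it has the required factors.
\end{proof}

\subsection{Nilpotence theorem}

\subsubsection{}\label{nilpotence}
\begin{thm}
For a presheaf $M$ of dg $\fg_R$-modules on any site, the following are
equivalent.
\begin{itemize}
\item[(a)] $M$ is admissible.
\item[(b)] The action of $\pi(R)$ on $\CH(M)$ is locally nilpotent.
\item[(c)] The action of $\pi(R)$ on $\CH(M)$ is hypercentral.
\end{itemize}
\end{thm}

Clearly (b) implies (c). The other two implications come from the fact that
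the twisting of $K\otimes_RM_\tau$ can be undone after completion.

\subsubsection{Untwisting}\label{untwist}
Put $\CH=\CH(M)$ and $N=K\otimes_RM_\tau=(U^*\otimes M)_\tau$. Evaluation at $1$
is a chain map $U^*\otimes M\to M$. It corresponds to a $\fg$-linear map
$$\iota:U^*\otimes M\to\Hom_k(U,M)=U^*\hot M.$$
Here $\fg$ acts on the source diagonally, and on the target through the first
factor only. Twisting gives an $R$-linear chain map
$$\iota_\tau:N\to K\hot M,$$
in whose target $M$ appears merely as a complex. The augmentation
$K\hot M\to M$ is a sectionwise quasi-isomorphism, and its composition with
$\iota_\tau$ is $c$.

On cohomology $\iota$ induces a map
$\theta:E^*\otimes H(M)\to E^*\hot H(M)$. Regard both sides as spaces of
$H(M)$-valued functions on $E$. Then
\begin{equation}\label{eq:theta}
\theta(F)(u)=\sum\pm\,u''F(u'),\qquad\text{where }
\Delta u=\sum u'\otimes u'',
\end{equation}
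with the Koszul signs. The term $u\otimes1$ of $\Delta u$ contributes $F(u)$.
In all other terms $u''$ has positive degree.

\subsubsection{Proof that {\rm (c)} implies {\rm (a)}}
Filter $K$ and $N$ by the powers of $\fm$. These filtrations are finite. Let
$W_r$ be the $r$-th page of the spectral sequence of $K$, and let $\CE_r$ be
the sheafified $r$-th page for $N$, both graded by total degree. Then $W_r$ is
of finite type, and
$$W_1=H(\gr R)\otimes E^*,\qquad \CE_1=W_1\otimes\CH.$$

For $V\in X$ the complex $M(V)$ is homotopy equivalent to its cohomology,
canonically up to homotopy. Also, $\hot$ is exact on vector spaces. So for
$r\geq1$ the $r$-th page for $K\hot M(V)$ is $W_r\hot H(M(V))$, naturally in
$V$, with the differential induced by that of $W_r$. Compose the map induced
by $\iota_\tau$ with $H(M)\to\CH$, and sheafify the source. We obtain chain
maps
$$\phi_r:\CE_r\to W_r\hot\CH,\qquad \phi_{r+1}=H(\phi_r)\quad(r\geq1).$$

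Choose a transfinite filtration of $\CH$ with
$E^{>0}\CH_{\alpha+1}\subseteq\CH_\alpha$. The map $\phi_1$ is induced by
$\id\otimes\theta$. By~(\ref{eq:theta}) it is unitriangular for the filtration
$W_1\otimes\CH_\alpha$. By Lemma~\ref{unitriangular} all $\phi_r$ are
unitriangular.

For $r\gg0$ one has $W_r=k$, placed in filtration degree zero. Therefore
$\phi_r:\gr\CH(N)\to\CH$ is an isomorphism. It vanishes in positive filtration
degrees and is induced by $c$ in filtration degree zero. Hence $\CH(c)$ is an
isomorphism. \qed

\subsubsection{Proof that {\rm (a)} implies {\rm (b)}}
A homogeneous section of $\CH$ is locally the class $h\in H(M(V))$ of $c(y)$
for a cycle $y\in N(V)$. Let $\epsilon\in U^*$ be the counit. Since
$K\hot M(V)\to M(V)$ is a quasi-isomorphism, the cycles $\iota_\tau(y)$ and
$(1\otimes\epsilon)\otimes c(y)$ are cohomologous. Reducing modulo $\fm$, we
find an element
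$$F\in E^*\otimes H(M(V))\quad\text{with}\quad\theta(F)=\epsilon\otimes h.$$

Formula~(\ref{eq:theta}) defines an invertible operator on the space of all
functions on $E$. Its inverse is obtained by replacing $u''$ with
$\sigma(u'')$, where $\sigma$ is the antipode. Thus $F(u)=\pm\sigma(u)h$. But
$F$ belongs to the uncompleted tensor product, so it vanishes on $E^{\geq n}$
for some $n$. Hence $E^{\geq n}h=0$, and all products of $n$ elements of
$\pi(R)$ kill $h$. Theorem~\ref{nilpotence} is proven. \qed

\subsubsection{}\label{stalks}
{\em Remark.} The map $c$ commutes with passage to stalks. So if there are
enough points, each of the conditions (a), (b), (c) can be checked on stalks.

\section{Deformations}\label{sect:def}

We keep the notation of~\ref{tangent} and write $T=T_A$.

\subsection{Deformation functor}
Let $\CW^\fl(R)$ be the category of $R$-flat sheaves of $R\otimes\CO$-algebras
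and their quasi-isomorphisms. Flatness of $B$ has its dg meaning: the complex
of sheaves $Y\otimes_RB$ is acyclic for each acyclic dg $R$-module $Y$. This is
what makes base change preserve quasi-isomorphisms. Requiring in addition that
$-\otimes_RB$ be exact would change nothing below. We put
$$\Def_A(R)=\operatorname{hofib}_A\bigl(\CN\CW^\fl(R)\to\CN\CW^\fl(k)\bigr).$$
This is the functor of \cite[3.1.4]{dsa}, with simplicial groupoids replaced
by their nerves, see \cite[A.2]{dsa}. Two functors on $\dgar$ are {\em
equivalent} if they are connected by natural weak equivalences. A dg Lie
algebra $\fh$ {\em governs} $\Def_A$ if $\Def_A$ is equivalent to
$\Sigma_\fh$.

\subsection{Reformulation in terms of presheaves}
For a fibrant $P'\in\Alg(k)$ let $\CD(R,P')$ be the category of pairs $(B,f)$,
where $B\in\Alg(R)$ is cofibrant and $f:\ol B\to P'$ is a weak equivalence.
Morphisms are the maps over $P'$. They are weak equivalences, since
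$\gr B=\gr R\otimes\ol B$ for the $\fm$-adic filtration. This description of
deformations is the one used in~\cite{mm,hh}.

\subsubsection{}\label{reformulation}
\begin{prop}
The functors $\Def_A$ and $R\mapsto\CN\CD(R,P)$ are equivalent.
\end{prop}
\begin{proof}
Let $\CW^c(R)$ and $\CW^f(R)$ be the categories of cofibrant, respectively
fibrant, objects of $\Alg(R)$ with weak equivalences as morphisms. By
\ref{cofibrant}(2), sheafification defines a functor
$\CW^c(R)\to\CW^\fl(R)$. The natural maps $(\sQ B)^a\to B$ and
$B\leftarrow\sQ B\to\sQ(B^a)$ show that $\sQ$ is its homotopy inverse.

Let $\CG(R)$ be the category of triples $(B,P',f)$ with $B\in\CW^c(R)$,
$P'\in\CW^f(k)$ and $f:\ol B\to P'$ a weak equivalence. The projection
$\CG(R)\to\CW^c(R)$ is a fibered category, and its fibers are contractible
by~\ref{resolutions}. By Quillen's Theorem A~\cite{kth} it is a homotopy
equivalence. The projection $\CG(R)\to\CW^f(k)$ is cofibered with fibers
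$\CD(R,P')$. For $R=k$ these are contractible too. Hence $\Def_A(R)$ is
naturally equivalent to the homotopy fiber of $\CN\CG(R)\to\CN\CW^f(k)$ at $P$.

By Quillen's Theorem B it remains to check that a weak equivalence
$p:P'\to P''$ of fibrant algebras induces a homotopy equivalence
$\CD(R,P')\to\CD(R,P'')$. By K.~Brown's factorization lemma we may assume that
$p$ is an acyclic fibration. Regard $P'$ and $P''$ as objects of $\Alg(R)$.
For $B\in\CD(R,P'')$ the map $\sQ(B\times_{P''}P')\to B$ is a weak equivalence
of cofibrant algebras. So its reduction is a weak equivalence, and its source
belongs to $\CD(R,P')$. This natural map, together with the natural maps
$B\leftarrow\sQ B\to\sQ(B\times_{P''}P')$ for $B\in\CD(R,P')$, shows that
$B\mapsto\sQ(B\times_{P''}P')$ is a homotopy inverse.
\end{proof}

\subsection{Lifting lemma}
Fix $(B,f)\in\CD(R,P)$. Let $R'=k\oplus\fn$ be a commutative dg $R$-algebra,
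where $\fn$ is a nilpotent dg ideal containing the image of $\fm$. We do not
require $R'$ to be finite dimensional or non-positively graded. For
$z\in\MC(\fn\otimes T)$ put
$$P_z=(R'\otimes P,\ d+z).$$
Let $\Lift(R')$ be the set of pairs $(z,g)$, where $g:B\to P_z$ is a map in
$\Alg(R)$ which induces $f$ modulo $\fn$.

\subsubsection{}\label{lifting}
\begin{lem}
Let $I\subseteq\fn$ be a dg ideal with $\fn I=0$ and $\dim H(I)<\infty$. Then
$\Lift(R')\to\Lift(R'/I)$ is surjective.
\end{lem}
\begin{proof}
The map
$$f^*:I\otimes T\to\Der(\ol B,I\otimes P)$$
is a quasi-isomorphism. Indeed, both sides are dg functors of the complex $I$.
So one can replace $I$ with $H(I)$ and apply \ref{der}(2).

Given an element of $\Lift(R'/I)$, lift its first component to an element
$z\in(\fn\otimes T)^1$. Using \ref{cofibrant}(1), lift the second one to a map
of graded $R\otimes\CO$-algebras $g:B\to R'\otimes P$. Put $\delta=d+z$ and
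$$\omega=dz+\tfrac12[z,z]\in(I\otimes T)^2,\qquad e=\delta g-gd_B.$$
The map $e$ is an $R$-linear derivation along $g$ with values in $I\otimes P$.
Since $\fn I=0$, it is an element of $\Der(\ol B,I\otimes P)^1$. The Bianchi
identity gives $d\omega=0$. The identity $\delta e+ed_B=\delta^2g$ gives
$de=f^*\omega$.

Since the cone of $f^*$ is acyclic, there exist $a\in(I\otimes T)^1$ and
$b\in\Der(\ol B,I\otimes P)^0$ with
$$\omega=da,\qquad e=f^*a+db.$$
As $I^2=0$, the map $g-b$ is a homomorphism. The two equations say that $z-a$
is a Maurer--Cartan element and that $g-b:B\to P_{z-a}$ commutes with the
differentials.
\end{proof}

\subsubsection{}\label{contractible}
\begin{cor}
The simplicial set
$$\Lift_n(B,f)=\Lift\bigl(k\oplus\Omega(\Delta^n)\otimes\fm\bigr)$$
is a contractible Kan complex.
\end{cor}
\begin{proof}
The functor $\Lift$ preserves finite limits of augmented algebras. So the maps
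$\partial\Delta^n\to\Lift_\bullet(B,f)$ form the set
$\Lift(k\oplus\Omega(\partial\Delta^n)\otimes\fm)$. The restriction
$\Omega(\Delta^n)\to\Omega(\partial\Delta^n)$ is surjective, and its kernel $J$
has one-dimensional cohomology. Apply Lemma~\ref{lifting} successively to the
ideals $J\otimes\fm^p/\fm^{p+1}$. It follows that, for each $n\geq0$, every map
from $\partial\Delta^n$ extends to $\Delta^n$.
\end{proof}

\subsection{The main theorem}
An element $z\in\MC(\fm\otimes T)$ makes $P$ a presheaf of dg $\fg_R$-modules,
with $P_\tau=P_z$. We call $z$ {\em admissible} if this presheaf is admissible
in the sense of~\ref{admissible}.

\subsubsection{}\label{main}
\begin{thm}
Let $X$ be any site, $\CO$ any operad in complexes of sheaves on $X$, and $A$
any sheaf of $\CO$-algebras.

1. An element $z\in\MC(\fm\otimes T)$ is admissible iff $\fk(z)$ acts on
$\CH(A)$ locally nilpotently, and iff it acts hypercentrally.

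2. The admissible elements are the vertices of a union $\Sigma^\nil_T(R)$ of
components of $\Sigma_T(R)$. These unions form a subfunctor, which is
equivalent to $\Def_A$.

3. The functor $\Def_A$ is governed by a dg Lie algebra iff
$\Sigma^\nil_T=\Sigma_T$.
\end{thm}

Part 1 is Theorem~\ref{nilpotence} applied to $P$. We denote by
$$\kappa:\Def_A\simeq\Sigma^\nil_T\hookrightarrow\Sigma_T$$
the map provided by part 2.

\subsubsection{Proof of part 2}
Let $z$ be an $n$-simplex of $\Sigma_T(R)$, so that $P_z$ is an algebra over
$k\oplus\Omega(\Delta^n)\otimes\fm$. Let $v$ be any vertex of $z$. Filtering by
the powers of $\fm$, we see that $P_z\to P_v$ is a weak equivalence. Let
$g:B\to P_z$ be a map in $\Alg(R)$ with $B$ cofibrant, and let
$\ol g:\ol B\to P$ be the induced map. We claim:
\begin{itemize}
\item[$(*)$] $\ol g$ is a weak equivalence iff $g$ is a weak equivalence and
$v$ is admissible.
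\end{itemize}
If $\ol g$ is a weak equivalence, then so is $B\to P_v$, by the $\fm$-adic
filtration, and hence so is $g$. Now suppose that $g$ is a weak equivalence. In
the commutative square
$$\begin{array}{ccc}
K\otimes_RB&\longrightarrow&K\otimes_RP_v\\
\downarrow&&\downarrow\\
\ol B&\longrightarrow&P
\end{array}$$
the top arrow is a weak equivalence, and so is the left one by
\ref{cofibrant}(2). Therefore $\ol g$ is a weak equivalence iff $v$ is
admissible. This proves $(*)$.

Applying $(*)$ to a cofibrant resolution of $P_z$, we see that either all
vertices of $z$ are admissible or none is. This defines $\Sigma^\nil_T(R)$.

The simplicial set $\Lift_\bullet(B,f)$ is a contravariant functor on
$\CD(R,P)$. Consider the bisimplicial set
$$Y_{p,n}=\coprod_{b_0\to\cdots\to b_p\text{ in }\CD(R,P)}\Lift_n(b_p).$$
For fixed $p$ the projection $Y_{p,\bullet}\to\CN_p\CD(R,P)$ is a weak
equivalence by~\ref{contractible}.

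For fixed $n$ the fiber of $Y_{\bullet,n}\to\Sigma_T(R)_n$ over $z$ is the
nerve of the category of maps $g:B\to P_z$ with $B$ cofibrant and $\ol g$ a
weak equivalence. By $(*)$ this category is empty if $z$ is not in
$\Sigma^\nil_T(R)$. Otherwise it is the category of all cofibrant resolutions
of $P_z$, which is contractible. Passing to the diagonal, we get weak
equivalences
$$\CN\CD(R,P)\longleftarrow\operatorname{diag}Y\longrightarrow
\Sigma^\nil_T(R).$$
The construction of $Y$ and its projections is compatible with base change. In
particular $\Sigma^\nil_T$, being the image of $\operatorname{diag}Y$, is a
subfunctor. It remains to apply Proposition~\ref{reformulation}. \qed

\subsubsection{Proof of part 3}\label{pf3}
The ``if'' part follows from part 2. Suppose that $\Sigma^\nil_T$ is equivalent
to $\Sigma_\fh$. We prove that $\Sigma^\nil_T(R)=\Sigma_T(R)$ by induction on
$\dim R$, the case $R=k$ being clear.

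Let $I$ be the last nonzero power of $\fm$. Let $\widetilde R=R\oplus I[1]$ be
the cone of $I\to R$, with $I[1]$ killed by the maximal ideal. The surjection
$\widetilde R\to R/I$ has an acyclic kernel killed by the maximal ideal. The
surjection $\widetilde R\to k\oplus I[1]$ has kernel $\fm$. By~\ref{notation},
for $F=\Sigma_T$ and for $F=\Sigma_\fh$ the map $F(\widetilde R)\to F(R/I)$ is
a weak equivalence, and
$$F(R)\to F(\widetilde R)\to F(k\oplus I[1])$$
is a homotopy fiber sequence over the point $F(k)$. The same is then true for
$F=\Sigma^\nil_T$.

By induction, $\Sigma^\nil_T(\widetilde R)\to\Sigma_T(\widetilde R)$ is a weak
equivalence. A homotopy fiber depends only on the component of the base point,
and $\Sigma^\nil_T(k\oplus I[1])$ is a union of components of
$\Sigma_T(k\oplus I[1])$. So $\Sigma^\nil_T(R)\to\Sigma_T(R)$ is a weak
equivalence, and therefore an equality. \qed

\subsection{Cohomological tests}
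Consider two conditions on the action of $H^{>0}(T_A)$ on $\CH(A)$.
\begin{itemize}
\item[(H)] The action is hypercentral.
\item[(F)] Every finitely generated graded subalgebra acts locally
nilpotently.
\end{itemize}

\subsubsection{}\label{tests}
\begin{cor}
1. If {\rm (H)} holds, then $T_A$ governs $\Def_A$.

2. Condition {\rm (F)} holds iff $\kappa$ is an equivalence over all bases with
$\fm^2=0$. In particular, it holds if $T_A$ governs $\Def_A$.

3. Suppose that $T_A$ is formal, or that the Lie algebra $H^{>0}(T_A)$ is
finitely generated, or that $H^i(T_A)=0$ for $i\gg0$. Then $T_A$ governs
$\Def_A$ iff {\rm (F)} holds.
\end{cor}
\begin{proof}
1. Hypercentrality passes to the subalgebras $\fk(z)$.

2. If $\fm^2=0$, then $\pi(R)$ is the free Lie algebra on $H(\fm)^*[-1]$, so
$\fk(z)$ is finitely generated. Taking $\fm$ with zero differential, one
obtains every finitely generated graded subalgebra of $H^{>0}(T_A)$ in this
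way.

3. It suffices to embed each $\fk(z)$ into a finitely generated subalgebra of
$H^{>0}(T_A)$. In the second case there is nothing to prove. In the third case
$\fk(z)$ is finite dimensional, since $\pi(R)$ is of finite type. In the first
case, as $\fg_R$ is cofibrant, the map $\pi(R)\to H(T_A)$ is induced by a map
of dg Lie algebras $\fg_R\to H(T_A)$. Its image is generated by finitely many
elements of positive degree.
\end{proof}

\section{Examples}\label{sect:ex}

\subsection{Bounded algebras and schemes}

\subsubsection{}
\begin{cor}
Suppose that $\CH(A)$ is locally bounded above, or that there are enough points
and each stalk of $\CH(A)$ is bounded above. Then $T_A$ governs $\Def_A$.
\end{cor}
\begin{proof}
A product of $n$ elements of $\fk(z)$ raises the degree by at least $n$. Apply
Theorem~\ref{main} and, in the second case, Remark~\ref{stalks}.
\end{proof}

The vanishing assumption of~\cite{dsa} implies that $\CH^i(A)=0$ for $i>0$. So
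the corollary contains the main theorem of~\cite{dsa}. It applies to every
sheaf of algebras concentrated in degree zero, quasi-coherent or not. In
particular, the hypercover assumption can be omitted from the statements on
schemes in \cite[4.1.1, 4.1.2]{dsa}.

\subsection{Symmetric algebra of a line bundle}\label{line}
Let $Y$ be an integral $k$-scheme, $X$ its Zariski site, and $\CO$ the operad
of commutative $\CO_Y$-algebras. For a line bundle $L$ put
$A=\Sym_{\CO_Y}(L[-2])$, with zero differential.

\subsubsection{}
\begin{prop}
$T_A$ governs $\Def_A$ iff $H^0(Y,L^{\otimes j})=0$ for all $j>0$.
\end{prop}
\begin{proof}
The algebra $H(T_A)$ acts on $\CH(A)=A$ by $\CO_Y$-linear derivations. Every
global homogeneous derivation $\xi$ of $A$ arises in this way. Indeed, in the
notation of~\ref{tangent}, $\xi$ lifts to a cycle of $\Der(Q,Q)$ by
\ref{der}(1). By \ref{der}(2), the image of this cycle in $\Der(Q,P)$ is
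cohomologous to the image of a cycle of $T_A$.

A nonzero derivation of positive degree has degree $2j$ and is given on $L$ by
multiplication with a section $0\neq s\in H^0(Y,L^{\otimes j})$. If there are
no such sections, (H) holds. Otherwise, for a local generator $x$ of $L$,
$$\xi^r(x)=\prod_{i=0}^{r-1}(1+ij)\cdot s^rx.$$
This is nonzero on every nonempty open subset of the domain of $x$, so (F)
fails.
\end{proof}

For instance, if $Y=\mathbb P^1$ and $L=\CO_Y(-1)$, then $T_A$ governs the
deformations of $A$. Yet no dg Lie algebra governs the deformations of the
restriction of $A$ to a nonempty affine open set.

\subsection{Complete bases}\label{regular}
Let $(\widehat R,\fm)$ be a complete noetherian local $k$-algebra with residue
field $k$, concentrated in degree zero. Put $R_n=\widehat R/\fm^n$.

\subsubsection{}
\begin{thm}
The map
$$\kappa:\holim_n\Def_A(R_n)\to\holim_n\Sigma_{T_A}(R_n)$$
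is an equivalence for all $X$, $\CO$ and $A$ if and only if $\widehat R$ is
regular.
\end{thm}
\begin{proof}
Both $\Sigma_T(R_n)$ and $\Sigma^\nil_T(R_n)$ are towers of Kan fibrations, so
their homotopy limits are the ordinary ones. A vertex $(z_n)$ of the first
limit is a map $\widehat\fg\to T$, where
$\widehat\fg=\varinjlim\fg_{R_n}=\CL(\varinjlim R_n^*)$. The map $\kappa$ is an
equivalence iff, for every such vertex, all $z_n$ are admissible.

Let $\widehat R=k[[t_1,\ldots,t_r]]$. Then $\varinjlim R_n^*=\CC(k^r[-1])$ for
the abelian Lie algebra $k^r[-1]$, so $H(\widehat\fg)=k^r[-1]$. Hence
$\fk(z_n)$ is spanned by at most $r$ elements of degree one, with zero
brackets. Any product of $r+1$ such elements acts by zero, so $z_n$ is
admissible.

Let $\widehat R$ be singular. The cobar construction $U\widehat\fg$ computes
$\Ext(k,k)$ in the category of $\fm$-torsion modules, which is
$\Ext_{\widehat R}(k,k)$. By the Poincar\'e--Birkhoff--Witt theorem,
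$\dim H^2(\widehat\fg)$ is the second deviation of $\widehat R$. This is the
minimal number of relations of $\widehat R$, see \cite[\S7]{ifr}. So there is
a nonzero class $u\in H^2(\widehat\fg)$.

Take $X$ to be a point, $\CO$ the trivial operad, and $A$ the complex
$U\widehat\fg$. Let $(z_n)$ be given by left multiplication
$\widehat\fg\to\End(A)=T_A$. The class $u$ comes from some $\pi(R_n)$ and acts
injectively on $H(A)=U(H(\widehat\fg))$. Thus this $z_n$ is not admissible.
\end{proof}

\subsection{No test of bounded order}\label{order}

\subsubsection{}\label{counter}
\begin{thm}
For each $n\geq1$ there exist operad algebras $A$ and $A'$ on the one-point
site with the following properties.

1. For $A$, the map $\kappa$ is an equivalence over all bases with
$\fm^{n+1}=0$, but no dg Lie algebra governs $\Def_A$.

2. $T_{A'}$ governs $\Def_{A'}$.

3. There are compatible isomorphisms $H(T_A)\cong H(T_{A'})$ of graded Lie
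algebras and $H(A)\cong H(A')$ of modules over them.
\end{thm}

In particular, (F) is not sufficient and (H) is not necessary. The operads
will be concentrated in arity one, so that algebras are just dg modules. The
proof occupies \ref{realization}--\ref{end}.

\subsubsection{}\label{realization}
\begin{lem}
Let $S$ be a dg associative algebra and $M$ a left dg $S$-module, both of
finite type. Then $A=S^*\oplus M$ is an algebra over some operad in such a way
that $T_A$ is quasi-isomorphic to the commutator Lie algebra of $S$,
compatibly with the actions on $H(A)$.
\end{lem}
\begin{proof}
Consider the right $S$-module $G=S\oplus M^*$. Put $B=\End_S(G)$, and let
$e\in B$ be the projection onto $S$. Then $G=Be$, and $A=G^*$ is a right
$B$-module. We take the operad whose algebras are the right $B$-modules.

For each such module $Y$ one has $\Hom_B(Y,A)=(Y\otimes_BG)^*=(Ye)^*$. Hence
$\Hom_B(-,A)$ preserves quasi-isomorphisms, and the action map
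$S\to\End_B(A)=(Ae)^*=S^{**}$ is an isomorphism. Let $P\to A$ be an acyclic
fibration with $P$ cofibrant. As in~(\ref{eq:zigzag}), the dg algebra
$\End_B(P)\times_{\Hom_B(P,A)}\End_B(A)$ maps quasi-isomorphically to both
$T_A$ and $S$.
\end{proof}

Since $\fg_R$ is cofibrant, the Kodaira--Spencer algebras of this $A$ are the
images of $\pi(R)$ under the maps $\fg_R\to S$. If $S$ is non-negatively
graded, then $S^*$ is bounded above, and only the action on $H(M)$ has to be
examined.

\subsubsection{The algebra $S$}
Increasing $n$, we assume it to be even. Let $\ff$ be the product of $n+1$ free
Lie algebras, each on two generators $x_i,y_i$ of degree $2$. Put
$\Lambda=U\ff$, with counit $\epsilon$. Let $D=tk[t]$, $\deg t=2$, be the
$\Lambda$-module on which each $x_i$ acts as $t$ and each $y_i$ as zero.

The spaces $\Tor_i^\Lambda(k,D)$ are computed by the tensor product over $k[t]$
of $n+1$ copies of the complex
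$$k[t]^2\xrightarrow{(t,0)}k[t].$$
Each copy is the direct sum of $k[t]$, placed in homological degree one, and
the Koszul complex of $t$. So $\Tor_i^\Lambda(k,D)$ is finite dimensional for
$i\leq n$, infinite dimensional for $i=n+1$, and zero for $i>n+1$. Thus, in the
minimal graded free resolution
$$0\to F_{n+1}\to F_n\to\cdots\to F_0\to D\to0,$$
the modules $F_0,\ldots,F_n$ have finite rank and $F_{n+1}$ has countably
infinite rank. The module $F_i$ lives in even degrees $\geq2i+2$.

Let $N$ be the total complex of $F_n\to\cdots\to F_0$. This is a dg
$\Lambda$-module of finite type in degrees $\geq2$, and
$$H(N)=D\oplus Z,\qquad Z=F_{n+1}[n]\subseteq F_n[n].$$
Choose a homogeneous $\Lambda$-basis $w_1,w_2,\ldots$ of $Z$. All $w_j$ have
even degree.

Let $\fh$ be the semidirect product of $\ff$ and the free dg Lie algebra on
$N$. Writing $\Tens$ for the tensor algebra over $k$, put
$$S=U\fh=\Tens(N)\otimes\Lambda.$$
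This dg algebra is non-negatively graded and of finite type.

\subsubsection{The module $M$}
Choose homogeneous linear functionals $\lambda_j$ on $N$ which vanish on
$F_0,\ldots,F_{n-1}$ and are given on $Z$ by
$\lambda_j(\sum a_iw_i)=\epsilon(a_j)$. They vanish on the boundaries. Define
$\Lambda$-linear maps $\mu_j:N\to\Lambda^*$ by $\mu_j(v)(a)=\lambda_j(av)$.

The dual $\Lambda^*$ is a commutative algebra on which $\ff$ acts by
derivations. Consider the $\ff$-module $\bigoplus_{j\geq0}\Lambda^*e_j$ with
zero differential, where $\deg e_j=\deg w_1+\cdots+\deg w_j$. The formula
$$v\cdot(fe_{j-1})=\mu_j(v)f\,e_j\qquad(v\in N,\ f\in\Lambda^*)$$
is $\ff$-equivariant and makes the boundaries act by zero. So it defines a dg
$\fh$-module.

Put $M=Se_0$. This module is of finite type and $H(M)=M$. It is the direct sum
of the spaces $M_j=M\cap\Lambda^*e_j$. Each $M_j$ is finite dimensional, since
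it lives in degrees between $0$ and $\deg e_j$. The summand $D$ of $H(N)$ acts
on $M$ by zero, and $Z$ acts by
\begin{equation}\label{eq:action}
\Bigl(\sum a_iw_i\Bigr)\cdot(fe_{j-1})=\epsilon(a_j)f\,e_j.
\end{equation}
Let $A$ be the algebra assigned to $(S,M)$ by Lemma~\ref{realization}.

\subsubsection{A non-admissible element}\label{bad}
The exact sequence $0\to\Tens(N)\otimes N\to\Tens(N)\to k\to0$ is a sequence
of $S$-modules
$$0\to S\otimes_\Lambda N\to S\otimes_\Lambda k\to k\to0.$$
Both $N$ and $k$ are perfect over $\Lambda$. Hence
$H(\CC(\fh))=\Tor^S(k,k)$ is finite dimensional.

Since $\fh$ is of finite type and lives in degrees $\geq2$, the coalgebra
$\CC(\fh)$ is non-negatively graded, of finite type, and equal to $k$ in degree
zero. So a sufficiently high truncation $\tau^{\leq m}\CC(\fh)$ is a
quasi-isomorphic subcoalgebra of the form $R^*$ with $R\in\dgar$.
By~\ref{notation}, the composition $\fg_R\to\CL\CC(\fh)\to\fh$ is a
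quasi-isomorphism.

The Kodaira--Spencer algebra of the map $\fg_R\to\fh\subset S$ therefore
contains all $w_j$. By~(\ref{eq:action}), $w_j\cdots w_1e_0=e_j\neq0$ for all
$j$. By Theorem~\ref{main}, no dg Lie algebra governs $\Def_A$.

\subsubsection{Bases with $\fm^{n+1}=0$}\label{good}
Let $R$ be such a base, $U=U\fg_R$, and let $\rho:U\to S$ be a map of dg
algebras. Put $Z_m=\Lambda w_1\oplus\cdots\oplus\Lambda w_m$, and use the
decomposition of complexes $S=\Lambda\oplus(N\otimes S)$. We claim that for
some $m$
\begin{equation}\label{eq:image}
\rho(H(U))\subseteq\Lambda\oplus\bigl((D\oplus Z_m)\otimes H(S)\bigr).
\end{equation}

For a dg $\Lambda$-module $Y$ regard $Y\otimes\Lambda$ as a $\Lambda$-bimodule,
the left action being diagonal. Define an $S$-bimodule
$$\Ind Y=S\otimes_\Lambda(Y\otimes\Lambda)\otimes_\Lambda S\cong
\Tens(N)\otimes Y\otimes S.$$
The algebra $S$ is the tensor algebra over $\Lambda$ of the bimodule
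$N\otimes\Lambda$. So there is a derivation $\partial:S\to\Ind N$ which
vanishes on $\Lambda$ and sends $v\in N$ to $1\otimes v\otimes1$. It is a chain
map. Its composition with the augmentation of the factor $\Tens(N)$ is the
projection $S\to N\otimes S$.

Let $\Phi(Y)$ be the complex of derivations $U\to\Ind Y$ along $\rho$. As $U$
is free on $\fm^*[-1]$, this is $\fm[1]\otimes\Ind Y$, with the differential
twisted by the commutator with the Maurer--Cartan element defining $\rho$. The
powers of $\fm$ give a filtration of $\Phi(Y)$ with the $n$ factors
$$(\fm^p/\fm^{p+1})[1]\otimes\Ind Y,\qquad p=1,\ldots,n.$$
A map $Y\to Y'$ which vanishes on cohomology induces zero on the cohomology of
these factors, by the K\"unneth formula. Hence it raises the filtration on
$H(\Phi(-))$ by one, and a composition of $n$ such maps induces zero.

Let $Y_i$ be the total complex of $F_{n+1}\to\cdots\to F_i$. The $n$ projections
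$Y_0\to Y_1\to\cdots\to Y_n$ vanish on cohomology, and the projection
$N\to F_n[n]/Z$ factors through their composition. So the cycle
$\partial\rho\in\Phi(N)$ becomes a boundary in $\Phi(F_n[n]/Z)$. The functor
$\Phi$ commutes with filtered colimits. Hence $\partial\rho$ becomes a boundary
already in $\Phi(F_n[n]/Z_m)$ for some $m$. It follows that the composition
$$H(U)\to H(S)\to H(N)\otimes H(S)\to(F_n[n]/Z_m)\otimes H(S)$$
is zero. The kernel of $H(N)\to F_n[n]/Z_m$ is $D\oplus Z_m$, which
proves~(\ref{eq:image}).

By (\ref{eq:action}) and (\ref{eq:image}), for each $x\in M$ one has
$$\rho(H(U))\,x\subseteq\Lambda x+M_1+\cdots+M_m.$$
This space is finite dimensional. Since $\pi(R)$ is positively graded, it acts
on $M$ locally nilpotently. By Theorem~\ref{main}, $\kappa$ is an equivalence
over $R$.

\subsubsection{End of the proof}\label{end}
Part 1 of Theorem~\ref{counter} is proven in \ref{bad} and~\ref{good}. Let $A'$
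be the algebra assigned by Lemma~\ref{realization} to the pair $(H(S),M)$ with
zero differentials. Part 3 holds by construction. By part 1 and
\ref{tests}(2), the algebra $A$ satisfies (F). By part 3, so does $A'$. Since
$T_{A'}$ is formal, part 2 follows from \ref{tests}(3). \qed

\end{document}
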